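\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{times}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{A short proof of the representation bound for semi-algebraic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The representation complexity of a bipartite graph is the least total number of vertices in a family of complete bipartite subgraphs covering its edges. Do proved that for a semi-algebraic graph between $m$ points of $\R^{d_1}$ and $n$ points of $\R^{d_2}$ it is $O(m^{\frac{d_1d_2-d_2}{d_1d_2-1}+\varepsilon}n^{\frac{d_1d_2-d_1}{d_1d_2-1}+\varepsilon}+m^{1+\varepsilon}+n^{1+\varepsilon})$, and that the $d_i$ may be replaced by the dimensions of varieties containing the points. We give a short proof of both statements. Once a small constant is added to each defining polynomial, the points can be moved into general position without changing the graph. The original Guth--Katz partition then suffices, with no partitioning on varieties and no induction on dimension. The proof yields edge-disjoint subgraphs, and a polylogarithmic factor in place of the $\varepsilon$'s.
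\end{abstract}
\maketitle

\section{Introduction}

Let $G=(P,Q,\E)$ be a bipartite graph with edge set $\E\subset P\times Q$. A \emph{representation} of $G$ is an expression $\E=\bigcup_i A_i\times B_i$ with $A_i\subset P$ and $B_i\subset Q$, and its \emph{size} is $\sum_i(|A_i|+|B_i|)$. The least possible size is the \emph{representation complexity} $J(G)$. We write $J^*(G)$ for the least size when the products $A_i\times B_i$ are required to be disjoint. Thus $J(G)\le J^*(G)\le 2|\E|$.

A graph on $n$ vertices may need size of order $n^2/\log n$ \cite{CES}, but graphs that come from geometry need much less. For incidences between $m$ points and $n$ hyperplanes in $\R^d$, Brass--Knauer \cite{BK} and Apfelbaum--Sharir \cite{ApS} obtained bounds with main term $(mn)^{d/(d+1)}$, up to logarithms. Do treated all semi-algebraic graphs, whose definition we recall below.

\begin{thm}[Do \cite{Do}]\label{Do}
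Let $G$ be a semi-algebraic graph with description complexity $t$ between a set $P$ of $m$ points in $\R^{d_1}$ and a set $Q$ of $n$ points in $\R^{d_2}$. For every $\varepsilon>0$,
$$J(G)=O_{d_1,d_2,t,\varepsilon}\left(m^{\frac{d_1d_2-d_2}{d_1d_2-1}+\varepsilon}n^{\frac{d_1d_2-d_1}{d_1d_2-1}+\varepsilon}+m^{1+\varepsilon}+n^{1+\varepsilon}\right).$$
If $P$ and $Q$ lie on varieties of degree at most $t$ and dimensions $e_1$ and $e_2$, the same bound holds with $e_i$ in place of $d_i$ in the exponents.
\end{thm}

Algorithmic proofs were later given by Agarwal, Aronov, Ezra, Katz and Sharir \cite[Appendix A]{AAEKS} and, for one defining polynomial, by Cardinal and Sharir \cite{CS1}. The analysis of \cite{AAEKS} was simplified in \cite{CS2} for an application to adjacency labels. All of these arguments face the same obstacle: the zero set of a partitioning polynomial may contain most of the points. They overcome it by partitioning again inside that zero set, using a partitioning theorem on varieties \cite{Fox,MP} and an induction on dimension. Cardinal, McCarty and Yuditsky \cite{CMY} have a short argument without polynomial partitioning, but for $m=n$ and $d_1=d_2=d$ it gives the exponent $2-1/d$ rather than $2-2/(d+1)$.

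\subsection{Our result}
We show that the obstacle can be avoided altogether, and obtain a slightly stronger theorem.

A set $S\subset\R^d$ is \emph{semi-algebraic of complexity $t$} if there are polynomials $f_1,\dots,f_t$ of degree at most $t$ and a Boolean function $\Phi$ such that
$$x\in S\iff \Phi(f_1(x)\ge0,\dots,f_t(x)\ge0)=1.$$
For finite sets $P\subset\R^{d_1}$ and $Q\subset\R^{d_2}$, the graph $G=(P,Q,\E)$ is \emph{semi-algebraic with description complexity $t$} if $\E=(P\times Q)\cap S$ for such a set $S\subset\R^{d_1+d_2}$. Subscripts on $O(\cdot)$ list the parameters on which the constant depends. Logarithms are to base $2$.

\begin{thm}[Main result]\label{main}
Let $G=(P,Q,\E)$ be semi-algebraic with description complexity $t$, where $|P|=m\ge1$ and $|Q|=n\ge1$. Suppose that $P\subset V_1$ and $Q\subset V_2$, where $V_i\subset\R^{d_i}$ is a semi-algebraic set of complexity $t$ and dimension at most $e_i$, with $1\le e_i\le d_i$. There is a constant $C=C(d_1,d_2,t)$ such that, if $e_1,e_2\ge2$,
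\begin{equation}\label{main bound}
J^*(G)\le C\left(m^{\frac{e_1e_2-e_2}{e_1e_2-1}}n^{\frac{e_1e_2-e_1}{e_1e_2-1}}+m+n\right)\log^C(m+n).
\end{equation}
If $e_1=1$ or $e_2=1$, then $J^*(G)\le C(m+n)\log(m+n)$.
\end{thm}

\begin{remark}
Theorem \ref{main} contains all of Theorem \ref{Do}.
\begin{itemize}
\item The first statement follows by taking $V_i=\R^{d_i}$, since $\log^C(m+n)=O_{C,\varepsilon}(\max(m,n)^\varepsilon)$.
\item A variety of degree at most $t$ is cut out by polynomials of degree at most $t$ \cite[Proposition 3]{Heintz}. Summing squares, its real points form the zero set of one real polynomial of degree at most $2t$. So it has complexity $2t$, and the second statement follows too. For a variety of dimension $0$, take $e_i=1$.
\end{itemize}
\end{remark}

\subsection{Applications}
Since $|A||B|\le\min(|A|,|B|)(|A|+|B|)$, a representation of least size uses a product whose two sides both have at least $|\E|/J(G)$ vertices. This is the observation behind the applications in \cite{Do}, which now take the following form.

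\begin{cor}
Let $G$ be as in Theorem \ref{main} with $e_1,e_2\ge2$, and let $M$ be the right side of \eqref{main bound}. Then $G$ contains $K_{u,u}$ for $u=\lceil|\E|/M\rceil$. Equivalently, a $K_{u,u}$-free such graph has at most $(u-1)M$ edges.
\end{cor}

For the edge count itself, Tidor and Yu \cite{TY} obtain sharper bounds using multilevel partitioning.

\subsection{Organization}
Section \ref{sec:prelim} states the standard results that we use. Section \ref{sec:proof} contains the proof, and Section \ref{sec:discussion} some closing remarks.

\section{Preliminaries}\label{sec:prelim}

We write $Z(g)$ for the real zero set of a polynomial $g$. The \emph{cells} of $g$ are the connected components of $\R^d\setminus Z(g)$.

\subsection{Milnor--Thom type results}
We need only the cases of $\R^d$ and of a hypersurface in the following bound.

\begin{thm}[Solymosi--Tao {\cite[Theorem A.2]{ST}}]\label{components}
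Let $g$ be a polynomial on $\R^d$ of degree at most $D$, where $D\ge1$. Then $g$ has $O_d(D^d)$ cells. If $f$ is a nonzero polynomial of degree at most $t$, then $Z(f)\setminus Z(g)$ has $O_{d,t}(D^{d-1})$ connected components. In particular, $Z(f)$ meets $O_{d,t}(D^{d-1})$ cells of $g$.
\end{thm}

\subsection{Polynomial partitioning}
We use the partitioning theorem in its original form, which says nothing about the points on $Z(g)$.

\begin{thm}[Guth--Katz {\cite[Theorem 4.1]{GK}}]\label{GK}
For every finite set $X\subset\R^d$ and every real $r\ge1$, there is a nonzero polynomial of degree at most $C_dr$ each of whose cells contains at most $|X|/r^d$ points of $X$. Here $C_d\ge1$ depends only on $d$.
\end{thm}

\subsection{Projections}
Two textbook facts, quantifier elimination and cylindrical decomposition, are needed only when some $e_i$ is less than $d_i$.

\begin{thm}[{\cite[Chapters 5, 11 and 14]{BPR}}]\label{projections}
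Let $V\subset\R^d$ be semi-algebraic of complexity $t$.
\begin{itemize}
\item[(i)] Every coordinate projection of $V$ is semi-algebraic of complexity $O_{d,t}(1)$.
\item[(ii)] If $\dim V\le e\le d$, then $V$ is a disjoint union of $O_{d,t}(1)$ semi-algebraic sets of complexity $O_{d,t}(1)$, on each of which some coordinate projection $\R^d\to\R^e$ is injective.
\end{itemize}
\end{thm}

The sets in (ii) are the pieces of a cylindrical decomposition of $V$. On a $k$-dimensional piece, $k$ of the coordinates determine the others.

\section{Proof of the main theorem}\label{sec:proof}

The proof has two steps: a partition that accounts for every point, and a recurrence derived from it.

A polynomial of degree $D$ vanishes at only $O(D^d)$ points of a set in general position, so it is natural to perturb the points before partitioning. This idea is due to Agarwal, Matou\v{s}ek and Sharir \cite{AMS}, who note that it may give the wrong answer for points on the boundary of a range. Rubin \cite{Rubin} uses it for \emph{sharp} relations, meaning those unchanged by small perturbations, and treats general relations by a longer argument. Incidence relations are not sharp. Our observation is that on a finite set \emph{every} semi-algebraic relation has a sharp description of the same complexity: replace each $f\ge0$ by $f+\delta\ge0$ for a small $\delta>0$. Such shifts are a familiar device for counting sign conditions \cite{BPR}. Here the shift lets the general position argument of \cite{AMS,Rubin} apply to all inputs. For partitions of the same kind obtained by induction on dimension, see \cite{MP,TY,BCHST}.

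The recurrence is of a standard kind. In particular, Cardinal and Sharir \cite{CS1} also partition whichever side is larger, and \cite{AMS} also uses polynomially many cells to reduce the loss to a power of a logarithm.

\medskip
For the first step, say that a polynomial $f$ \emph{splits} a set if the inequality $f\ge0$ holds at some but not all of its points.

\begin{prop}\label{partition}
Let $X\subset\R^d$ be finite, let $\F$ be a finite family of polynomials of degree at most $t$, and let $r\ge1$. Then $X$ can be partitioned into $O_d(r^d)$ parts such that
\begin{itemize}
\item[(i)] each part is a single point or has at most $|X|/r^d$ points;
\item[(ii)] each $f\in\F$ splits $O_{d,t}(r^{d-1})$ parts.
\end{itemize}
\end{prop}

\begin{proof}
Choose $\delta>0$ smaller than all nonzero values $|f(x)|$ with $f\in\F$ and $x\in X$. Then $f(x)+\delta$ is positive if $f(x)\ge0$, and negative otherwise. These are finitely many strict inequalities. Hence each $x\in X$ has an open neighborhood whose points $x'$ all satisfy
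\begin{equation}\label{shift}
f(x')+\delta>0\ \text{ if } f(x)\ge0,\qquad f(x')+\delta<0\ \text{ if } f(x)<0\qquad(f\in\F).
\end{equation}

Put $D=\lceil C_dr\rceil$ and $N=\binom{D+d}{d}=O_d(r^d)$. Evaluating the $N$ monomials of degree at most $D$ at $N$ points gives a square matrix. Its determinant is a nonzero polynomial in the coordinates of the points, because the monomials are linearly independent functions. So we can pick distinct points $x'$, one in each neighborhood, such that this determinant is nonzero for any $N$ of them. No nonzero polynomial of degree at most $D$ then vanishes at $N$ of the points $x'$.

Let $g$ be given by Theorem \ref{GK} for the set $\{x':x\in X\}$. For each cell $\Omega$ of $g$, make $\{x:x'\in\Omega\}$ a part if it is nonempty. Make each of the fewer than $N$ points $x$ with $g(x')=0$ a part by itself. By Theorem \ref{components} there are $O_d(r^d)$ parts, and (i) holds.

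A single point is never split. If $f$ splits the part given by a cell $\Omega$, then $f+\delta$ takes both signs on $\Omega$ by \eqref{shift}. Since $\Omega$ is connected, it meets $Z(f+\delta)$. By Theorem \ref{components} this happens for $O_{d,t}(r^{d-1})$ cells.
\end{proof}

For the second step, fix $d_1,d_2,t$. From now on all constants depend only on these three numbers. For real $m,n>0$, let $T(m,n)$ be the maximum of $J^*(G)$ over semi-algebraic graphs with description complexity $t$ between at most $m$ points of $\R^{d_1}$ and at most $n$ points of $\R^{d_2}$. Clearly $T(m,n)\le2mn$.

\begin{prop}\label{recurrence}
There is a constant $C_0\ge1$ such that, whenever $1\le r\le n$,
$$T(m,n)\le C_0\left(r^{d_1}\,T\!\left(\frac{m}{r^{d_1}},\frac nr\right)+m+r^{d_1}n\right).$$
The same holds with the two sides of the graph interchanged.
\end{prop}

\begin{proof}
Let $G=(P,Q,\E)$ be one of these graphs, defined by $f_1,\dots,f_t$. Apply Proposition \ref{partition} to $P$ and the polynomials $f_j(\cdot,q)$ with $j\le t$ and $q\in Q$. This gives parts $P_1,\dots,P_s$ with $s=O(r^{d_1})$. Let $Q_i$ be the set of $q\in Q$ adjacent to all of $P_i$, and $Q_i'$ the set of those adjacent to some but not all of $P_i$.

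The products $P_i\times Q_i$ have total size at most $m+sn$. Every other edge joins some $P_i$ to $Q_i'$. If $q\in Q_i'$, then one of the polynomials $f_j(\cdot,q)$ splits $P_i$. Therefore
$$\sum_i|Q_i'|=O(r^{d_1-1}n),\qquad\text{and}\qquad |P_i|\le m/r^{d_1}\ \text{ whenever } Q_i'\neq\emptyset.$$
Cut each nonempty $Q_i'$ into as few blocks as possible of at most $n/r$ vertices. Since $\lfloor n/r\rfloor\ge n/(2r)$, the total number of blocks is at most $\sum_i(1+2r|Q_i'|/n)=O(r^{d_1})$. The edges between $P_i$ and a block of $Q_i'$ have a disjoint representation of size at most $T(m/r^{d_1},n/r)$. Together with the products $P_i\times Q_i$, these representations cover each edge of $G$ exactly once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first assume that $e_1=d_1$ and $e_2=d_2$, and reduce to this situation at the end.

\medskip\noindent\textbf{Both dimensions at least two.}
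Put
$$a=\frac{d_1d_2-d_2}{d_1d_2-1},\qquad b=\frac{d_1d_2-d_1}{d_1d_2-1},\qquad F(m,n)=m^an^b+m+n.$$
The exponents satisfy
$$d_1a+b=d_1,\qquad a+d_2b=d_2,\qquad a+b-1=\frac{(d_1-1)(d_2-1)}{d_1d_2-1}\in(0,1).$$
Let $c=(a+b-1)/\max(d_1,d_2)$ and $K=4C_0$. We show by induction on $j\ge0$ that, for all real $m,n>0$,
\begin{equation}\label{induction}
T(m,n)\le K^{j+1}F(m,n)\qquad\text{if}\qquad\min(m,n)\le2^{(1-c)^{-j}}.
\end{equation}

If $\min(m,n)\le2$, then $T(m,n)\le2mn\le4F(m,n)$, which settles $j=0$. Now let $j\ge1$. By symmetry we may assume $2<n\le m$. Take $r=n^c$, so that
$$r^{d_1}n\le n^{a+b}\le m^an^b.$$
This inequality and the identity $d_1a+b=d_1$ give
$$m+r^{d_1}n\le F(m,n),\qquad r^{d_1}F\!\left(\frac m{r^{d_1}},\frac nr\right)=m^an^b+m+r^{d_1-1}n\le2F(m,n).$$
The case $j-1$ of \eqref{induction} applies to $(m/r^{d_1},n/r)$, because $n/r=n^{1-c}$. So Proposition \ref{recurrence} yields
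$$T(m,n)\le C_0(2K^j+1)F(m,n)\le K^{j+1}F(m,n),$$
which proves \eqref{induction}. Taking $j=\lceil\log\log(m+n)/\log\frac1{1-c}\rceil$ gives \eqref{main bound}.

\medskip\noindent\textbf{Dimension one.}
This case is the classical dyadic decomposition; see \cite{CMY}. Say $d_1=1$, and number the points of $P$ from left to right. The neighborhood of each $q\in Q$ consists of $O(1)$ runs of consecutive points, so it is a disjoint union of $O(\log 2m)$ dyadic blocks of $P$. Fix such a decomposition for each $q$. For each dyadic block $A$, take the product of $A$ with the set of all $q$ that use $A$. Every vertex lies in $O(\log2m)$ of these products, so $J^*(G)=O((m+n)\log(m+n))$.

\medskip\noindent\textbf{General $V_1$ and $V_2$.}
Decompose $V_1$ and $V_2$ by Theorem \ref{projections}(ii). This divides $G$ into $O(1)$ edge-disjoint subgraphs, one for each pair of pieces $W_1\subset V_1$ and $W_2\subset V_2$. Let $\pi_i:\R^{d_i}\to\R^{e_i}$ be a coordinate projection that is injective on $W_i$, and let $S$ be the semi-algebraic set defining $\E$. By Theorem \ref{projections}(i), the set
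$$S'=(\pi_1\times\pi_2)\bigl(S\cap(W_1\times W_2)\bigr)\subset\R^{e_1+e_2}$$
is semi-algebraic of complexity $O(1)$. For $p\in W_1$ and $q\in W_2$, injectivity shows that $(p,q)\in S$ if and only if $(\pi_1p,\pi_2q)\in S'$. Each subgraph is thus isomorphic to a semi-algebraic graph with description complexity $O(1)$ between at most $m$ points of $\R^{e_1}$ and at most $n$ points of $\R^{e_2}$. Applying the cases above to these graphs and adding the bounds completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

The number $\delta$ and the perturbation in Proposition \ref{partition} depend on the whole family $\F$. This costs nothing here, because both sides of the graph are given in advance. In the range searching problem of \cite{AMS} the ranges arrive after the data structure has been built, and we make no algorithmic claim. Nor have we treated the hypergraph extension in \cite{Do}.

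The logarithmic factor in \eqref{main bound} comes from losing a constant in each of $O(\log\log(m+n))$ rounds. We do not know whether it can be removed from the first term.

\end{document}
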